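# One bend and quadratic area suffice for right-angle-crossing drawings of 1-planar graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every n-vertex 1-planar graph has a 1-planar drawing on a 4n × 4n grid in which each edge has at most one bend and each crossing is between a horizontal and a vertical segment. The drawing can be computed in linear time from a 1-planar embedding. The number of bends and the order of the area are both optimal. Previously no polynomial area bound was known for one bend. We also show that every prescribed 1-planar embedding can be drawn with right-angle crossings using one bend per edge and polynomial area, or two bends per edge and quadratic area. Finally, every straight-line RAC graph has a two-bend RAC drawing in quadratic area.

## 1. Introduction

Graphs are simple unless called multigraphs. A drawing is *1-planar* if each edge is crossed at most once; as usual, adjacent edges do not cross. A *1-plane graph* is a graph with a fixed 1-planar embedding. A polyline drawing is *RAC* if all crossings are at right angles. In a grid drawing, all vertices, bends and crossings have integer coordinates.

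**Previous results.** For n ≥ 4, a straight-line RAC graph has at most 4n − 10 edges [6]. A 1-planar graph can have 4n − 8 edges, so bends are necessary.

Didimo, Liotta, Mehrabi and Montecchiani [7] and Bekos et al. [2] proved that one bend per edge suffices. Their drawings may have exponential area, and [7] asks whether this is unavoidable. Chaplick, Lipp, Wolff and Zink [4] made that construction embedding-preserving. They also obtained polynomial area in two weaker settings:

- one bend on a (16n − 32) × (8n − 16) grid for *NIC-plane* graphs, in which two crossing pairs share at most one vertex;
- two bends on an O(n³) × O(n³) grid for all 1-plane graphs.

To our knowledge these are still the best bounds. The open questions in [4] include the following.

1. Does every 1-planar graph have a one-bend RAC drawing in polynomial area?
2. Do 1-plane graphs have two-bend RAC drawings in area o(n⁶)?
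3. Can every straight-line RAC graph be drawn RAC in polynomial area if one or two bends per edge are allowed? Without bends, doubly exponential area can be necessary [14].

**New results.** If edges ac and bd cross, call the vertex pairs ab, bc, cd, da the *sides* of the crossing. A crossed edge is *reroutable* if its ends form a side of some crossing. It can then be redrawn without crossings, along two half-edges of that crossing. A 1-plane graph is *reduced* if it has no reroutable edge. All NIC-planar embeddings are reduced, as are all 1-planar embeddings with the fewest possible crossings.

**Theorem 1.** *Every 1-planar graph with n ≥ 3 vertices has a 1-planar drawing on the grid {1, …, 4n − 6}², with at most one bend per edge, in which every crossing is between a horizontal and a vertical segment. Given a 1-planar embedding, the drawing can be computed in O(n) time. If the embedding is reduced, it is preserved.*

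**Proposition 2.** *Some n-vertex planar graphs need width and height Ω(n) in every 1-planar polyline grid drawing.*

**Theorem 3.** *Every n-vertex 1-plane graph has embedding-preserving RAC drawings*

*(a) with at most two bends per edge on an O(n) × O(n) grid;*

*(b) with at most one bend per edge on an O(n^{8/3}) × O(n^{8/3}) grid.*

**Theorem 4.** *Let G be an n-vertex graph in which any k ≥ 2 vertices span at most 4k − 6 edges. Then G has a two-bend RAC drawing on an O(n) × O(n) grid. In particular, this holds for every straight-line RAC graph.*

Theorem 1 answers Question 1, and Theorem 3(b) answers its fixed-embedding version. Theorem 3(a) answers Question 2. Theorem 4 answers the two-bend case of Question 3.

**Method.** As in [2], we decompose an augmented graph along its parallel edges. In [2] each piece is then squeezed into a small region, which causes the exponential area. We instead build drawings whose correctness depends only on the *order* of the coordinates. Pieces can be nested at arbitrarily small scales, and at the end each coordinate is replaced by its rank.

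The condition that makes this work is that of rectangle-of-influence drawings (see [3]). Our edge routing is inspired by Kant's mixed model [12] and by T-contact representations [9].

## 2. Tidy drawings

We regard a polyline drawing as a plane straight-line graph. Its *nodes* are the vertices, bends and crossings, and its edges are called *segments*. A bend may be flat. An *HV crossing* is a crossing between a horizontal and a vertical piece.

Let box(p,q) be the interior of the smallest axis-parallel rectangle containing p and q. It is empty if p and q share a coordinate. A drawing is *tidy* if no node lies in the box of a segment.

A *rescaling* moves every node (x,y) to (φ(x),ψ(y)), where φ and ψ are strictly increasing, and redraws the segments straight.

**Lemma 5.** *A rescaling of a tidy drawing is a tidy drawing with the same embedding. HV crossings remain HV crossings.*

*Proof.* Rescalings preserve all coordinate comparisons. Hence they preserve empty boxes and axis-parallel segments.

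Interpolate linearly between the identity and the given rescaling. Every intermediate map is a rescaling, so nodes stay distinct. No node enters the interior of an oblique segment, since it would then lie in its box. No node enters the interior of an axis-parallel segment, since it would have been there initially. The motion is therefore an isotopy of plane graphs. ∎

The bend p of an uncrossed one-bend edge uv is *free* if p ∈ box(u,v) and no other node shares a coordinate with p. A *block with poles u,v* is a tidy drawing that has no segment uv and whose other nodes, called *inner*, all lie in box(u,v).

**Lemma 6 (substitution).** *Let Γ be a tidy drawing containing an edge uv with a free bend p. Let B be a block with poles u,v, rotated by a multiple of 90° so that v lies in the same quadrant of u as in Γ. In the sorted list of abscissae of Γ, replace x(p) by the sorted list of inner abscissae of B, and do the same for ordinates. Any coordinates with these orders give a tidy drawing of Γ with the edge uv replaced by B.*

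*Proof.* By Lemma 5 it suffices to find one realization. Take a tiny square Q around p. Rescale B so that its poles are at their positions in Γ and its inner nodes lie in Q.

Every segment of B then lies in Q or joins a pole to Q. For Q small enough, these segments meet the rest of Γ only at the poles.

Since p is free, every point of Q compares with every other node of Γ exactly as p does. So no old node enters a new box, and no new node enters an old box. ∎

Substitution keeps all other free bends free. It also preserves the property that no two vertices share a coordinate.

## 3. Frames, cells and skeletons

The *frame* H of a 1-plane graph G is built as follows.

1. Around each crossing, draw four new edges joining its sides, closely following the half-edges. Do this even if it creates parallel edges. Then delete the two crossing edges. The resulting quadrilateral face is a *kite*, and the deleted edges are its *diagonals*.
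2. Enclose everything in a 2-cycle on new vertices s,t. Connect the components by paths of length two through new vertices.
3. In every bounded face other than a kite, insert a new vertex and join it to every corner of the face.

Then H is a loopless plane multigraph of size O(n). Its outer face is bounded by the only two st edges. Each bounded face is a kite or is bounded by a 3-cycle. If G is reduced, then, because G is simple, we have:

> (∗) Two opposite corners of a kite are not adjacent in H, and are not opposite corners of another kite.

This section and the next use only these properties of H.

Suppose u and v are joined by k ≥ 1 edges of H. These edges enclose k − 1 bounded regions, the *cells with poles u,v*. The union of the k edges and these cells is the *lens* of uv.

Two 2-cycles on different vertex pairs share at most one point. Hence two lenses either meet in at most a pole, or one lies in the closure of a cell of the other. The cells form a tree under inclusion, whose root is the cell with poles s,t.

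Let D be a cell with poles u,v. Its *skeleton* K is obtained from the part of H in the closure of D in two steps. First replace each maximal lens inside D by a single edge. Then delete the right boundary edge of D, as seen when travelling from u to v.

The graph K is simple. Its faces correspond, with the same corners, to the faces of H that lie in D but in no child of D. The face next to the deleted edge becomes the outer face of K.

**Lemma 7.** *K is a triangle or is 3-connected.*

*Proof.* All faces of K are bounded by cycles, so K is 2-connected. Suppose {p,q} separates K. Classify the edges at p by the component of K − {p,q} that they enter. The edge pq, if present, forms a class of its own.

Around p the class changes at least twice, and the face at each change contains q. At least one change is between two components. On that face p and q are not consecutive, so they are opposite corners of a kite. They also lie on a second face, where they are adjacent or opposite. This contradicts (∗). ∎

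## 4. Drawing a skeleton

**Lemma 8.** *There is a block with poles u,v that draws K − uv and the diagonals of all kites of K, embedded as in D. This includes the diagonals of the outer face if it is a kite. Every edge has one bend, all crossings are HV, the bends of the edges of K are free, and no two vertices share a coordinate.*

The rest of this section proves the lemma.

### 4.1 The ordering

The outer cycle of K, read counterclockwise, is a triangle u,c,v or a kite u,d,c,v. In the kite case, add an auxiliary edge uc so that the outer cycle becomes u,c,v. The graph stays simple by (∗). The auxiliary edge will not be drawn.

We use Kant's canonical ordering [12]. It exists for every 3-connected plane graph, is computable in linear time, and is trivial for a triangle. It is a partition V₁ = {u,c}, V₂, …, V_m = {v} of the vertices with the following properties, where K_i is induced by V₁ ∪ … ∪ V_i.

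- For i ≥ 2, the graph K_i is 2-connected and all later vertices lie in its outer face. Its outer cycle consists of uc and a path from u to c, the *contour*. The contour of K₁ is uc.
- For i ≥ 2, the set V_i is one of two kinds. It is a single vertex with at least two neighbours on the previous contour. Or it is a path whose two ends each have one neighbour on that contour and which has no other edges to K_{i−1}.
- For 2 ≤ i < m, every vertex of V_i has a neighbour in a later set.

Faces have at most four corners, so there are only two types of step.

- A *chain step* adds two vertices over one contour edge, forming a kite.
- A *vertex step* adds one vertex z. Between consecutive neighbours of z there is at most one contour vertex. We call such a vertex *skipped*. It is opposite z in a kite.

In the kite case V₂ = {d}, since the bounded face at uc is the triangle u,d,c.

### 4.2 The start and the invariant

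In the triangle case, put u = (0,0) and c = (2,2), and bend uc at (1,1).

In the kite case, put u = (0,0), d = (2,3) and c = (4,5). Bend ud at (1,2) and dc at (3,4). Draw the diagonal cu with its bend at (4,1). Draw the diagonal dv only as far as its bend β = (5,3); it will be completed at the end. These diagonals have an HV crossing at (4,3).

Each subsequent step puts its new vertices above all old nodes. We maintain:

> The drawing is tidy, the bends of the edges of K are free, and no two vertices share a coordinate. The contour is a strictly x-monotone curve from u on the left to c on the right. No point of the drawing lies vertically above the contour.

Both starting drawings satisfy this. Let w₁, …, w_k be the contour vertices, and define the half-strips

S_j = ( x(w_j), x(w_{j+1}) ) × [ max{y(w_j), y(w_{j+1})}, ∞ ).

We need three facts.

**(A) S_j meets neither the drawing nor the box of any segment.** The first claim holds because the bend of w_jw_{j+1} lies in box(w_j,w_{j+1}).

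Suppose the box of a segment meets S_j. The upper end of that segment is higher than both w_j and w_{j+1}, so it lies outside the closed vertical slab between them, say to the right. The segment then passes below w_{j+1}, so its box contains w_{j+1}. This contradicts tidiness.

**(B) Almost vertical segments rising from the contour are unobstructed.** In each step we first fix the finitely many heights to be used, and then choose a small ε > 0. A *riser* is a segment from some w_j to a higher point, at one of these heights, whose abscissa is within 6ε of x(w_j).

The upward ray from w_j meets the drawing only in w_j. So, for small ε, a riser meets the old drawing only in w_j, and its box contains no old node. We also take 12ε smaller than the distance between any two distinct old abscissae.

**(C) A skipped vertex has a higher neighbour on the contour.** A skipped vertex w is neither u nor c, so it has a neighbour in a later set. It is not adjacent to z and leaves the contour when z is added, so that later set was added before z.

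Since w stayed on the contour at that time, it acquired a newer, and hence higher, contour neighbour. Contour neighbours are only ever replaced by newer vertices.

### 4.3 The chain step

Let w = w_j and w′ = w_{j+1}, and let the new contour path be w,a,b,w′. Assume y(w) > y(w′); the other case is the mirror image. Choose Y above all old nodes, and write

[i,h] = ( x(w′) − (7 − i)ε, Y + h ) for 1 ≤ i,h ≤ 6.

Put a = [2,3] and b = [4,6], and use these bends:

| edge | wa | ab | bw′ | diagonal aw′ | diagonal bw |
|---|---|---|---|---|---|
| bend | [1,2] | [3,4] | [6,5] | [5,3] | [4,1] |

The two new segments at w′ are risers. All new nodes lie in S_j. So do all other new segments and their boxes, apart from the point w. By (A) and (B), the new part does not conflict with the old drawing.

The table shows that no new box contains a new node, and that the only new crossing is the HV crossing of the diagonals at [4,3]. The first three bends are free. The path w,a,b,w′ is x-monotone and lies above the diagonals. So the invariant is maintained.

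### 4.4 The vertex step

Let w_ℓ and w_r be the first and last neighbours of z. Suppose first that z ≠ v.

**Horizontal diagonals.** For each skipped w_j, let w be the higher of w_{j−1} and w_{j+1}, and let w′ be the other. By (C), w is higher than w_j. Draw the diagonal ww′ horizontally from w, over w_j, until its horizontal distance from w′ is 2ε. Bend there and finish with a riser of w′.

The horizontal piece lies in S_{j−1} ∪ S_j, except for w and the point above w_j. Different skipped vertices use disjoint open slabs.

**Edges to z.** Choose heights Y > Y_ℓ > Y_{ℓ+1} > … > Y_r above all old nodes. Put z = (x(w_r) − 3ε, Y). For ℓ ≤ j ≤ r, put P_j = (x(w_j) + ε_j, Y_j), where

- ε_j = 0 if w_j is skipped;
- ε_r = −ε;
- ε_j = ε otherwise.

Draw w_jz with its bend at P_j. For skipped w_j this edge is the second diagonal of the kite. Its vertical piece crosses the horizontal diagonal at (x(w_j), y(w)).

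**Verification.** By (A) and (B), the new part does not conflict with the old drawing. The new boxes contain no new nodes:

- The box of a riser to P_j has width at most ε, and no node has its abscissa in that open range.
- The abscissa range of the riser of a horizontal diagonal can contain only a point P_j, which is too high to lie in the box.
- The points P_j descend from left to right, and only P_r is to the right of z. So box(P_j,z) contains no node.

There are no unintended crossings:

- Risers at the same vertex have different directions.
- A horizontal diagonal stops before reaching the riser of w′z. It meets the risers of w only in w.
- The segment P_jz lies above the riser to P_i for i > j, and to the right of it for i < j.

The bends P_j of the non-skipped vertices are free. The new contour path w_ℓ,z,w_r is x-monotone and lies above everything else in its slab. So the invariant is maintained.

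**The last step.** For z = v we have w_ℓ = u and w_r = c. Proceed as above, but set ε_r = +ε, place v to the right of all nodes, and omit the edge uv. The same checks for boxes and crossings apply.

In the kite case, also add the segment βv. No node except v lies to the right of β, so its box is empty. The only other segments that reach to the right of β end at v, from different directions.

Each step attaches its edges to the contour from above, in the prescribed order, so the embedding is that of D. All nodes other than u,v lie in box(u,v). This proves Lemma 8. ∎

## 5. The optimal bound

**Proof of Theorem 1.** If the embedding is not reduced, redraw reroutable edges without crossings until it is. This only removes crossings. Now build the frame H.

Start with one edge st with a free bend, representing the outermost lens. An edge uv that represents a lens with k edges is expanded as follows.

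1. Substitute for it the *fan* of 2k − 1 parallel edges, with poles (0,0), (2k,2k) and bends (i, 2k − i) for 1 ≤ i < 2k. The fan is a block and its bends are free. Its odd-numbered edges are the k edges of the lens.
2. For the even-numbered edges, substitute the blocks that Lemma 8 gives for the k − 1 cells, in their embedded order.
3. Recursively expand the skeleton edges of these blocks.

By Lemma 6, the result is a tidy, correctly embedded drawing of H and all kite diagonals. It has one bend per edge and only HV crossings. Delete everything that is not in G.

We now count abscissae. Each edge has one bend, so the vertical piece at any crossing ends at a vertex. Both the crossing and the bend of that edge therefore have the abscissa of a vertex. Removing these vertically crossing edges leaves a simple plane graph, which has at most 3n − 6 edges and hence at most 3n − 6 bends.

So there are at most 4n − 6 distinct abscissae, and likewise at most 4n − 6 ordinates. Replace each coordinate by its rank and apply Lemma 5.

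*Running time.* Radix sorting vertex pairs matches the crossed edges with the sides of crossings. One pass then performs all rerouting, since no crossing is ever created. Radix sorting also finds the parallel edges of H. Splitting the rotation system at consecutive parallel edges gives the skeletons and their tree. The skeletons have total size O(n).

We never compute ε or any real coordinate. We only keep the abscissae and the ordinates in two linked lists. In Section 4, every new value is inserted next to a known value or at the end of a list, and the heights of vertices are compared by order of creation. A substitution splices lists in time linear in the size of the substituted block. The total time is O(n). ∎

**Proof of Proposition 2.** Take the 3-connected planar graph C₃ □ P_k, which consists of k stacked triangles. Replace each edge by four paths of length two. The resulting planar graph has O(k) vertices.

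In a 1-planar drawing, each of these paths crosses at most two others. Haxell's theorem [11] says that a graph of maximum degree at most Δ, with its vertices partitioned into classes of size at least 2Δ, has an independent transversal. So we can choose one path for each original edge such that no two chosen paths cross.

We obtain a plane subdivision of C₃ □ P_k. Its spherical embedding is unique, so at least k/2 of the triangles are nested. Disjoint nested polygons with integer corners force width and height Ω(k). ∎

## 6. Arbitrary fixed embeddings

### 6.1 Two bends: proof of Theorem 3(a)

The frame is 2-connected even when (∗) fails. Orient it acyclically with unique source s and unique sink t, and subdivide every edge. This gives a planar st-graph without transitive edges.

By Di Battista, Tamassia and Tollis [5], such a graph has an embedding-preserving planar straight-line *dominance drawing* on an O(n) × O(n) grid. We use their layout before compaction. In it no two vertices share a coordinate, and q is northeast of p exactly when there is a directed path from p to q. Scale this drawing by 4.

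Each kite is bounded by two increasing paths from a corner u to a corner v. In a planar st-graph, inner vertices on opposite sides of a face are incomparable. Hence there is a grid point o with the following property: all inner nodes of the left path are northwest of o, and all inner nodes of the right path are southeast of o, by at least 2 in each coordinate.

Within the face, u sees the whole box spanned by the first inner nodes of the two paths. Similarly, v sees the box spanned by the last inner nodes. There are two cases.

- The other corners a and b lie on the left and right path respectively. Then box(a,b) lies in the face. Draw uv with bends o − (0,1) and o + (0,1). Draw ab with bends o − (1,0) and o + (1,0).
- The corners occur as u,a,b,v on one path, say the left one. Bend av at (x(o), y(a)), and bend bu at (x(b), y(o)).

In both cases the diagonals stay in the face and have a single HV crossing at a grid point. ∎

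### 6.2 One bend: preparing the skeletons

The remainder of Section 6 proves Theorem 3(b). Some crossings will no longer be axis-parallel. They need extra room, which we charge to small cells.

If a diagonal of a kite is reroutable, its ends are joined by a frame edge outside the kite. By planarity this cannot hold for both diagonals. Insert each reroutable edge into its kite, splitting the kite into two triangles. Call this edge *marked*, and call the other diagonal its *mate*. The resulting multigraph, again denoted H, satisfies (∗).

Let |D| be the number of vertices and edges of H inside a cell D. Among the children of each cell, call one of maximum size *heavy* and the others *light*.

Since G is simple, a lens has at most one marked edge. A marked edge has a parallel edge, so it borders one or two cells of its lens. *Assign* one of these cells to it, choosing a light one if there are two. Let a be the end of the mate in the assigned cell, and let b be the other end.

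Suppose the marked edge borders only one cell of its lens. Let e be the edge that represents this lens in the parent skeleton. Then b is the third corner of a triangular face T at e in that skeleton. Call (T,e) a *request*. Each face and each edge of a skeleton occurs in at most one request.

**Lemma 9.** *The block of Lemma 8 can be modified so that it remains tidy and, for each request (T,e) with p the bend of e, one of the following is added inside T.*

- **(E)** *A one-bend copy of e and a one-bend edge from p to b, with an HV crossing. The latter edge is weakly monotone in both coordinates and starts at p with its axis-parallel piece. Its bend and the crossing lie outside the box spanned by the ends of e.*
- **(V)** *The segment pb, where b lies in an open quadrant at p that contains no end of e. This option is used only if the assigned cell is light.*

*The bends of skeleton edges remain free, except that in (E) the point p shares a coordinate with the two nodes just mentioned.*

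*Proof.* We use the notation of Section 4, so u,v are the poles of the skeleton. A bounded triangular face has the form T = w_jw_{j+1}z and arises in a vertex step.

*Case 1: e = w_jw_{j+1}.* Treat p as a skipped contour vertex. One end of e is higher than p, so Section 4.4 applies and gives (E).

*Case 2: e = w_{j+1}z, so p = P_{j+1}.* Draw the edge from p to w_j with its bend at (x(w_j) + 2ε, Y_{j+1}). Draw the copy of e as follows.

- If j + 1 < r or z = v, bend it at (x(w_{j+1}), Y′), where Y_{j+1} < Y′ < Y_j. This point fits into the descending sequence of the points P_i.
- Otherwise, bend it at (x(z), Y′), where Y′ is below Y_r and above all old nodes.

In both subcases the vertical piece of the copy crosses the horizontal piece from p. The added segments that reach the old contour are risers, and any P_i in the abscissa range of such a riser is above its box. This gives (E).

*Case 3: e = w_jz, so p = P_j.* If y(w_j) > y(w_{j+1}), move P_j to (x(w_{j+1}) − 4ε, Y_j). If j + 1 = r and z ≠ v, raise P_r to a height between Y_ℓ and Y. This is harmless because P_r is the only P_i to the right of z.

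Now one of the segments P_jw_j and P_jw_{j+1} is a riser, and the other lies with its box in the closure of S_j. Neither box contains a node. This gives (V), provided the assigned cell is light.

*Case 4: T is the outer triangle u,c,v.* If e = uc, use the kite start of Section 4.2, with p in place of d and with straight segments up and pc.

If e = cv, then p = (x(c) + ε, Y_r). After the last step, bend the copy of cv at (x(c) + 2ε, y(c)), and bend the edge from p to u at (x(p), ε). Apart from the poles, these bends are the rightmost and the lowest node respectively, so the new boxes are empty. Both subcases give (E).

Requests concern different faces and different edges, so these modifications are compatible.

It remains to keep the one heavy child out of Case 3. If it falls under Case 3 with z ≠ v, use the mirror image of that vertex step. If it does so with z = v, draw the mirror image of the whole cell and reflect the resulting block in the line x = y. Either way, its request becomes an instance of Case 2. ∎

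### 6.3 Assembly

Assemble the blocks as in Section 5. The proof of Lemma 6 tolerates the extra segment at p, as follows.

Let C be the closed quadrant at p that faces T and contains no end of e. It contains the extra segment. Rescale the inserted block so that a chosen node lands on p and the block meets C only in that node. Then the extra segment and its box are undisturbed. In (E), the nodes that share a coordinate with p lie outside all new boxes. Also, by monotonicity, the box of the last segment towards b has positive distance from p.

The node is chosen as follows.

- In (V), choose the bend of the marked edge, which is outermost in the fan.
- In (E), omit the marked edge from the fan and choose the outermost remaining bend on that side. When substituting the assigned cell at this bend, choose a. This is possible because the block is bounded on that side by a strictly monotone path through a. The two edges of (E) become the marked edge and its mate.

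Call the marked edges not handled by (E) *open*. In case (V), the bend o of the open edge is now joined to b by a segment. If an open edge borders two cells of its lens, add the segment ob. Its box lies between the two monotone paths that bound the triangular face containing o and b, so tidiness is preserved.

We obtain a tidy drawing Γ that contains all of G except the mates of open edges. No two vertices share a coordinate.

Consider an open edge uv with bend o and assigned cell D, which is light. Up to a symmetry of the grid, we have the following picture.

- The vertices u, v and b lie southwest, northeast and southeast of o respectively.
- The abscissae of the nodes inside D immediately precede x(o), and their ordinates immediately follow y(o).
- The drawing inside D lies on or northwest of the strictly increasing path formed by the edges ua and av.

### 6.4 Making room and rounding

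Put f(D) = C₀|D|^{4/3}, where C₀ is a large constant. Replace coordinates by ranks. For each open edge, oriented as above, insert λ = ⌈f(D)/2⌉ + 1 empty columns just to the right of o, and λ empty rows just below o.

We claim that the nodes inside any cell D, together with the gaps of the open edges inside D, occupy at most f(D) columns and at most f(D) rows. Let D₀ be the heavy child, let D₁, D₂, … be the light children, and let d = |D| − Σ_{i≥0} |D_i|. By induction, the number of columns or rows is at most

C₀d + f(D₀) + (3/2) Σ_{i≥1} f(D_i).

For x ≥ y ≥ 0 we have (x + y)^{4/3} ≥ x^{4/3} + (3/2)y^{4/3}. Indeed, this holds at x = y because 2^{4/3} > 5/2, and the difference of the two sides increases with x. Adding the light children one at a time, and then d, proves the claim.

Thus Γ lies in [0,W]² for an integer W = O(n^{4/3}). Put M = 200W and N = 100M. Process the open edges from the root of the cell tree downwards. For each open edge uv, do the following.

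1. Let g be a point of N⁻¹ℤ² nearest to (o − u)/M. Move o to u + Mg.
2. Let g^⊥ = (y(g), −x(g)). Move a to a nearest point of the lattice Λ = u + ℤg + ℤg^⊥.

Nodes that share a changed coordinate move along with it. We have |g| < 1/100, and each move is at most 1/100.

Each coordinate changes at most once, because a is a non-pole vertex of the skeleton of its assigned cell, and that cell borders only one marked edge. The top-down order ensures that u is already in its final position. Altogether the moves form a rescaling, so Lemma 5 applies. All nodes now lie in N⁻¹ℤ².

### 6.5 Drawing the remaining crossings

Fix an open edge uv and take o as the origin. Let Γ′ be Γ without o and its three segments. Let a′ be the bend of av. For q ∈ {a,a′}, define

R(q) = ( x(q), λ ) × ( −λ, y(q) ).

Both rectangles contain o, and both are disjoint from Γ′. Indeed, the segments inside D avoid the open southeast quadrant of q. Any other segment of Γ′ has no endpoint coordinate in the ranges of R(q). If it met R(q), its box would therefore contain o.

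For q ∈ R(a), the set box(q,b) contains no node of Γ′. Nodes inside D are not southeast of a, and any other node in this box would also lie in box(o,b). For q ∈ R(a′) northeast of o, we have box(q,v) ⊆ box(o,v).

Slide q in a straight line from o. It follows that *every point of R(a) sees b, and every point of R(a′) northeast of o sees v*, within the face of Γ′ that contains o.

Write a = (−A,B), so that 0 < A,B ≤ f(D) + 1/50. Let (cos θ, sin θ) be the direction of g, where 0 < θ < π/2. The foot of the perpendicular from a to the line uo is

h = (B sin θ − A cos θ)(cos θ, sin θ).

Since a ∈ Λ, also h ∈ Λ. The point h is strictly southeast of a. Moreover, x(h) ≤ B/2 and y(h) ≥ −A/2. Hence h and h + g^⊥ both lie in R(a).

Draw the mate ab with its bend at h + g^⊥. Draw uv with its bend at whichever of o and h + g is farther from u. This bend is either o or a point of R(a′) northeast of o, because y(h + g) < y(a) + 1/100 < y(a′).

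Both edges avoid Γ′ except at their ends. One is strictly increasing and the other strictly decreasing, so they meet only at h, where they cross at a right angle. Different open edges use different quadrilateral faces, so they do not interfere.

All new nodes lie in N⁻¹ℤ². Delete the auxiliary elements and scale by N. The grid has side O(NW) = O(n^{8/3}), which proves Theorem 3(b). ∎

## 7. Sparse graphs: proof of Theorem 4

Call an edge set *sparse* if any k ≥ 2 vertices span at most 2k − 3 of its edges. The sparse sets are the independent sets of a matroid. The rank ρ(F) of an edge set F is the minimum of Σ(2|X_i| − 3) over all families of vertex sets, each of size at least 2, such that every edge of F lies within some X_i [13].

Our hypothesis therefore gives |F| ≤ 2ρ(F) for every F ⊆ E(G). By Edmonds' matroid partition theorem [8], E(G) splits into two sparse sets E₁ and E₂.

**Claim.** *A sparse graph has an orientation and a linear vertex order in which every vertex has at most one out-neighbour on each side.*

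It suffices to treat maximal sparse graphs. These are built from a single edge by the two Henneberg operations [10], and each operation preserves the property.

- *Add a vertex v adjacent to a and b.* Place v between a and b, and direct both edges away from v.
- *Delete an edge a→b and add a vertex v adjacent to a, b and a third vertex c.* Place v immediately next to b, on the side of c. Orient a→v, v→b and v→c. Then v lies on the same side of a as b does.

This proves the claim. Apply it to E₁ and to E₂.

We confine oblique segments to squares around the vertices, as in [1]. Give each vertex v a square of side 2deg(v) + 2 centred at v. Place the squares with disjoint x-projections in the order for E₁, and with disjoint y-projections in the order for E₂. They fit on an O(n) × O(n) grid.

For each edge u→v of E₁, reserve a private column that passes through the interior of the square of v but not through v. Draw the edge horizontally from u to that column, then vertically to the boundary of the square, and then straight to v. Draw E₂ in the same way with the axes exchanged.

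By the claim, each axis direction at a vertex is used at most once. Inside a square there are only segments from its centre to distinct boundary points. Outside the squares all segments are axis-parallel, no two overlap, and none passes through a bend of another edge. Hence all crossings are HV crossings at grid points.

Finally, subgraphs of straight-line RAC graphs are straight-line RAC, so they satisfy the hypothesis by the bound 4k − 10 of [6]. ∎

## 8. What remains open

We do not know whether one bend and quadratic area suffice for embeddings that are not reduced; Theorem 3(b) gives area O(n^{16/3}). The one-bend case of Question 3 also remains open.
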